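\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\HD}{\mathbf{D}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of scattering in spacetime cones]{A short proof of scattering in spacetime cones for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Schr\"odinger equation, scattering in spacetime cones, propagation estimate}

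\begin{document}

\begin{abstract}
Hassell, Jia and Wu recently showed, for a class of nonlinear Schr\"odinger equations on $\R^{3,1}$, that a solution with $H^2$ data which is small in $L^\infty$ outside finitely many thin spacetime cones scatters outside the cones of twice the width. We give a short proof, which quotes only the standard well-posedness theory and the dispersive and Strichartz estimates for the free equation. First we obtain a Strichartz estimate outside the cones by restarting Duhamel's formula at the times $k^7$. Then we apply a virial identity with a convex weight in $x/t$, of the type introduced by Graf. The proof also covers $H^1$ data and the cubic-quintic equation, and it allows any factor greater than one in place of two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the large time behaviour of solutions to
\begin{equation}\label{eq:nls}
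(D_t+\Delta)u+\mc N(|u|)u=0 \quad\text{on } \R^{3,1}.
\end{equation}
We keep the conventions $D_t=-i\partial_t$ and $\Delta=-\sum_l\partial_{x_l}^2$ of \cite{HJW}, so the free propagator is $e^{-it\Delta}$. The function $\mc N$ is real, and the flow conserves the mass and the energy,
\[
\mathscr M=\int|u|^2\,dx,\qquad \mathscr E=\int\Big(\frac{|\nabla u|^2}{2}+\mc E(|u|)\Big)dx,\qquad\text{where } \mc E(a)=\int_0^a r\,\mc N(r)\,dr.
\]
Neither is assumed to be small, so $u$ may contain solitons and fail to scatter. Hassell, Jia and Wu \cite{HJW} proved that if $u$ is large only inside finitely many thin cones, then it does scatter away from those cones. Our purpose is to give a much shorter proof of their theorem.

\subsection{Scattering in spacetime cones}

Fix distinct velocities $v_1,\dots,v_N\in\R^3$, and put
\[
d(v)=\min_j|v-v_j|,\qquad C^\circ_\epsilon=\{(x,t)\mid t>0,\ d(x/t)>\epsilon\}.
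\]
Thus $C^\circ_\epsilon$ is what remains of $\{t>0\}$ after the $N$ cones $\{|x-v_jt|\le\epsilon t\}$ are removed.

\begin{definition}[{\cite[Definition 1.1]{HJW}}]
The function $u$ \emph{scatters in} $C^\circ_\epsilon$ if, for some $w\in L^2(\R^3)$,
\[
\|u(t)-e^{-it\Delta}w\|_{L^2(\{x\,\mid\, d(x/t)>\epsilon\})}\longrightarrow0\quad\text{as } t\to\infty.
\]
\end{definition}

\subsection{Main result}

All we require of the nonlinearity is that, for some constant $L$,
\begin{equation}\label{eq:N}
\mc N:[0,\infty)\to\R\ \text{ is continuous},\qquad |\mc N(a)|\le L(a^2+a^4).
\end{equation}
We work with solutions that lie in the usual Strichartz class and stay bounded in the energy space:
\begin{equation}\label{eq:class}
u\in C([0,\infty);H^1)\cap L^2_{\loc}([0,\infty);W^{1,6}),\qquad \sup_{t\ge0}\|u(t)\|_{H^1}<\infty.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:N}, and let $u$ be a solution of \eqref{eq:nls} satisfying \eqref{eq:class}. Let $\epsilon>0$ be such that $|v_i-v_j|>2\epsilon$ for $i\ne j$. There is $\eta=\eta(L,\mathscr M)>0$ such that, if
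\begin{equation}\label{eq:small}
\|u\|_{L^\infty(C^\circ_\epsilon\cap\{t\ge T\})}\le\eta
\end{equation}
for some $T$, then $u$ scatters in $C^\circ_{\epsilon'}$ for every $\epsilon'>\epsilon$. In particular, $u$ scatters in $C^\circ_{2\epsilon}$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains the main result, Theorem 1.4, of \cite{HJW}. There $u(0)\in H^2$, and $\mc N(a)$ is a $C^1$ function of $a^2$ that vanishes at $0$. For large $a$ it is nonnegative, with $\mc N(a)=O(a^{4-2\kappa})$ and $\mc N'(a)=O(a^{3-2\kappa})$ for some $\kappa\in(0,1)$. So \eqref{eq:N} holds.

To check \eqref{eq:class}, note that $z\mapsto\mc N(|z|)z$ is $C^1$ with derivative $O(1+|z|^p)$ for some $p<4$. For such nonlinearities, data in $H^1$ give a unique solution that is continuous in $H^1$, lies locally in $L^2_tW^{1,6}_x$, conserves $\mathscr M$ and $\mathscr E$, and exists as long as its $H^1$ norm is bounded (\cite{Kato}, \cite[Section 4.4]{Caz}). Since $\mc N$ is bounded below, $\mc E(a)\ge-Ca^2$. Hence $\frac12\|\nabla u(t)\|_{L^2}^2\le\mathscr E+C\mathscr M$, and \eqref{eq:class} holds for all $H^1$ data.
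\end{remark}

\begin{remark}
For the cubic-quintic nonlinearity $\mc N(a)=-a^2+a^4$, data in $H^1$ give global solutions with locally finite $H^1$ Strichartz norms \cite[Theorem 1.1]{TVZ}. The same energy bound then gives \eqref{eq:class}. So Theorem~\ref{thm:main} covers this equation, which was left open in \cite{HJW} for lack of a uniform $L^\infty$ bound. We neither prove nor need that bound.
\end{remark}

\subsection{Context: the soliton resolution conjecture}

The weak soliton resolution conjecture of \cite{HJW} predicts that every solution scatters away from finitely many velocities. The programme proposed there has two parts: to find velocities for which \eqref{eq:small} holds for every $\epsilon>0$ and some $T=T(\epsilon)$, and to deduce scattering from \eqref{eq:small}. Like \cite{HJW}, we treat only the second part.

\subsection{Literature review}

The closest work is \cite{HJW}, whose proof is the only earlier one known to us. Jia \cite{Jia} proved the weak conjecture for $H^1$-bounded solutions of the focusing $\dot H^{1/2}$-critical equation in dimensions at least five. That proof follows the mass and current in the variable $x/t$, and rests on Tao's compact attractor \cite{Tao07}. Decompositions of large radial solutions into a free wave and a localized or weakly localized part are given in \cite{Tao04,LiuSoffer,SofferWu}.

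We take two ideas from \cite{HJW}. One is to begin with an $L^2_tL^{6/5}_x$ bound on the nonlinear term outside the cones, exploiting its cubic vanishing (Proposition 5.1 there). The other is to run Cook's method by pairing a propagation estimate for $u$ with one for a free wave (Section 8 there). We use none of the results of that paper.

Our other tools also have precedents. The absorption of a small $L^\infty_tL^{3/2}_x$ potential by the endpoint Strichartz estimate appears in Rodnianski and Schlag \cite{RS}. Splitting Duhamel's integral into the distant and the recent past is a standard device; see \cite{Tao04,DM}. Propagation estimates built from a convex function of $x/t$ that is flat where the interaction takes place are due to Graf \cite{Graf}; see also \cite{GrafCT} for moving potentials, and the book \cite{DG}. The recovery of an observable from the time average of a Heisenberg derivative is likewise familiar from $N$-body theory \cite{HS}.

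What we add is the short argument of Section~\ref{sec:Strichartz}, and the observation that Graf's method then treats all the cones at once. This removes the need for the following parts of \cite{HJW}:
\begin{itemize}
\item the uniform $L^\infty$ and $W^{1,q}$ bounds on $u$;
\item the dispersive estimates for a perturbed propagator, and their improvement between disjoint cones;
\item the frequency decompositions, non-stationary phase estimates and non-conic cutoffs;
\item the gluing of scattering regions obtained from slabs in several directions.
\end{itemize}

\subsection{Outline of this article}

Section~\ref{sec:prelim} fixes notation and recalls the linear estimates. Section~\ref{sec:Strichartz} proves the Strichartz estimate outside the cones. Section~\ref{sec:scattering} derives a virial identity and uses it twice: with a convex weight to get a propagation estimate, and with a cutoff function to get scattering.

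\section{Preliminary estimates}\label{sec:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $\ang{z_1,z_2}=\int z_1\overline{z_2}\,dx$. Implicit constants may depend on $u$, $L$ and the cones, but not on time or on the index $k$ below.

We use the dispersive estimate $\|e^{-it\Delta}\phi\|_\infty\lesssim|t|^{-3/2}\|\phi\|_1$ and the endpoint Strichartz estimates of Keel and Tao \cite{KT}. The latter provide an absolute constant $S$ such that, for every interval $I$ and $t_0\in I$,
\begin{gather}
\|z\|_{L^2(I;L^6)}\le S\big(\|z(t_0)\|_2+\|F_1\|_{L^2(I;L^{6/5})}+\|F_2\|_{L^1(I;L^2)}\big)\quad\text{if }(D_t+\Delta)z=F_1+F_2,\label{eq:Str}\\
\Big\|\int_Ie^{is\Delta}F(s)\,ds\Big\|_2\le S\|F\|_{L^2(I;L^{6/5})}.\label{eq:adjoint}
\end{gather}

From now on we assume the hypotheses of Theorem~\ref{thm:main}, with $T\ge1$ and with $\eta\in(0,1]$ chosen so that
\begin{equation}\label{eq:eta}
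16LS(\eta\mathscr M)^{2/3}\le1.
\end{equation}
Given $\epsilon'>\epsilon$, fix radii $\epsilon<\epsilon_1<\epsilon_2<\epsilon'$ such that the balls $B(v_j,\epsilon_2)$ are disjoint.

Put $f=\mc N(|u|)u$. By \eqref{eq:N}, \eqref{eq:class} and Sobolev embedding, $f$ is continuous in time with values in $L^{6/5}\subset H^{-1}$, and
\begin{equation}\label{eq:L1}
\|f(t)\|_1\le L\big(\|u(t)\|_3^3+\|u(t)\|_5^5\big)\lesssim1.
\end{equation}
Since $\eta\le1$, we also have
\begin{equation}\label{eq:cubic}
|f|\le2L|u|^3\quad\text{and}\quad|\mc E(|u|)|\le L|u|^4\qquad\text{a.e. in } C^\circ_\epsilon\cap\{t\ge T\}.
\end{equation}

The Heisenberg derivative of a time-dependent operator $A$ is $\HD A=\partial_tA+i[\Delta,A]$. It obeys the Leibniz rule, and
\begin{equation}\label{eq:commute}
(D_t+\Delta)(Az)=A(D_t+\Delta)z-i(\HD A)z.
\end{equation}
A smooth function $\theta(v)$ on $\R^3$ will act as multiplication by $\theta(x/t)$. Its derivatives, such as $\partial_l\theta$ or the Hessian $\theta''$, are always taken in $v$ and then evaluated at $v=x/t$. Set
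\[
P=-2i\nabla_x-\frac xt,\qquad A\odot B=AB+BA.
\]
Direct calculation gives
\begin{equation}\label{eq:rules}
\HD\theta=\frac1{2t}\sum_lP_l\odot\partial_l\theta,\qquad \HD P_l=-\frac1tP_l,\qquad [P_l,\theta]=-\frac{2i}t\,\partial_l\theta.
\end{equation}

\section{Strichartz estimate in a cone}\label{sec:Strichartz}

Let $\Omega_t=\{x\mid d(x/t)>\epsilon_1\}$ and
\[
\mu(t)=\big\||u(t)|^3\big\|_{L^{6/5}(\Omega_t)}.
\]
This function is bounded, by \eqref{eq:class} and Sobolev embedding.

\begin{proposition}\label{prop:Str}
We have $\mu\in L^2([T,\infty))$.
\end{proposition}

\begin{proof}
Choose $\chi\in C^\infty(\R^3;[0,1])$ equal to $0$ where $d\le\epsilon$ and to $1$ where $d\ge\epsilon_1$. Since $\nabla\chi$ has compact support, \eqref{eq:rules} gives $\|(\HD\chi)z\|_2\lesssim t^{-1}\|z\|_{H^1}$ for $t\ge1$. Set
\[
t_k=k^7,\qquad I_k=[t_k,t_{k+1}],\qquad \alpha_k=\big\|\chi|u|^3\big\|_{L^2(I_k;L^{6/5})}.
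\]
Each $\alpha_k$ is finite, and it suffices to show that $(\alpha_k)\in\ell^2$. Fix $k_0$ with $t_{k_0}\ge T$, and let $k>k_0$. For $t\ge t_{k-1}$ we write $u=e^{-it\Delta}u(0)+p_k+q_k$, where
\begin{align*}
p_k(t)&=e^{-i(t-t_{k-1})\Delta}u(t_{k-1})-e^{-it\Delta}u(0)=-i\int_0^{t_{k-1}}e^{-i(t-s)\Delta}f(s)\,ds,\\
q_k(t)&=u(t)-e^{-i(t-t_{k-1})\Delta}u(t_{k-1}).
\end{align*}
Both are bounded in $H^1$, uniformly in $k$ and $t$.

\emph{Step 1: the distant past.} For $t\in I_k$ we have $t-t_{k-1}\ge k^6$. The dispersive estimate and \eqref{eq:L1} therefore give $\|p_k(t)\|_\infty\lesssim k^{-3}$, and so
\[
\big\||p_k(t)|^3\big\|_{6/5}\le\|p_k(t)\|_\infty^{4/3}\|p_k(t)\|_2^{5/3}\lesssim k^{-4}.
\]
As $|I_k|^{1/2}\lesssim k^3$, it follows that
\begin{equation}\label{eq:distant}
\big\||p_k|^3\big\|_{L^2(I_k;L^{6/5})}\lesssim1/k.
\end{equation}

\emph{Step 2: the recent past.} The function $\chi q_k$ vanishes at time $t_{k-1}$, and by \eqref{eq:commute},
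\[
(D_t+\Delta)(\chi q_k)=-\chi f-i(\HD\chi)q_k.
\]
The norm of the last term in $L^1([t_{k-1},t_{k+1}];L^2)$ is $\lesssim\log(t_{k+1}/t_{k-1})\lesssim1/k$. By \eqref{eq:Str} and \eqref{eq:cubic},
\begin{equation}\label{eq:recent}
\|\chi q_k\|_{L^2(I_k;L^6)}\le2LS(\alpha_{k-1}+\alpha_k)+O(1/k).
\end{equation}

\emph{Step 3: absorption.} At each point, either $|u|\le2|p_k|$ or $|u|\le2|u-p_k|$. Hence
\[
\chi|u|^3\le8|p_k|^3+2\cdot\mathbf 1_{C^\circ_\epsilon}|u|^2\big(|e^{-it\Delta}u(0)|+|\chi q_k|\big).
\]
By \eqref{eq:small}, $\big\|\mathbf 1_{C^\circ_\epsilon}|u|^2\big\|_{3/2}\le(\eta\mathscr M)^{2/3}$ for a.e. $t\ge T$. We take the $L^2(I_k;L^{6/5})$ norm, and apply H\"older's inequality, \eqref{eq:distant}, \eqref{eq:recent} and \eqref{eq:eta}. This gives
\[
\alpha_k\le\tfrac14(\alpha_{k-1}+\alpha_k)+\beta_k,\qquad \beta_k=C\big(k^{-1}+\|e^{-it\Delta}u(0)\|_{L^2(I_k;L^6)}\big).
\]
By \eqref{eq:Str}, $\beta\in\ell^2$. The finite quantities $X_n=\big(\sum_{k_0<k\le n}\alpha_k^2\big)^{1/2}$ thus satisfy $X_n\le\frac14\alpha_{k_0}+\frac12X_n+\|\beta\|_{\ell^2}$, so they are bounded.
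\end{proof}

\begin{remark}
With $t_k=k^p$, the distant past contributes $O(k^{-(p-1)/6})$ and the cutoff contributes $O(1/k)$, so any $p>4$ would do. With dyadic times, the bound on the cutoff term would not decay.
\end{remark}

\section{Scattering outside finitely many cones}\label{sec:scattering}

\subsection{A virial identity}

By a \emph{weight} we mean a real function $g\in C^\infty(\R^3)$ of the form $c_1|v|+c_2$ for large $|v|$. To a weight we attach the symmetric operator
\begin{equation}\label{eq:A}
A_g=\HD(tg)=g+\frac12\sum_lP_l\odot\partial_lg=(g-v\cdot\nabla g)-2i\nabla g\cdot\nabla_x-\frac it\tr g''
\end{equation}
and the form
\[
Q_g(z_1,z_2)=\int g''Pz_1\cdot\overline{Pz_2}\,dx.
\]
The function $g-v\cdot\nabla g$ and all derivatives of $g$ of positive order are bounded, and $g''(v)v=0$ for large $|v|$. So, uniformly for $t\ge1$, the operator $A_g$ is bounded from $H^1$ to $L^2$ and from $W^{1,6}$ to $L^6$, and $Q_g$ is bounded on $H^1$.

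\begin{lemma}\label{lem:virial}
Let $g$ be a weight. For $n=1,2$, let $z_n\in C([T,\infty);H^1)\cap L^2_{\loc}([T,\infty);W^{1,6})$ solve $(D_t+\Delta)z_n+f_n=0$, where $f_n\in C([T,\infty);L^{6/5})$. Then $\ang{A_gz_1,z_2}$ is locally absolutely continuous, and
\begin{equation}\label{eq:virial}
\frac d{dt}\ang{A_gz_1,z_2}=\frac1tQ_g(z_1,z_2)-\frac1{t^3}\ang{(\Delta^2g)z_1,z_2}-i\ang{f_1,A_gz_2}+i\ang{A_gz_1,f_2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $g_{lm}=\partial_l\partial_mg$, and apply $\HD$ to $g+\frac12\sum_lP_l\odot\partial_lg$ using \eqref{eq:rules}. The term $\HD g$ cancels the terms containing $\HD P_l$, leaving
\begin{align*}
\HD A_g&=\frac1{4t}\sum_{l,m}P_l\odot(P_m\odot g_{lm})=\frac1{4t}\sum_{l,m}\big(4P_lg_{lm}P_m+[P_l,[P_m,g_{lm}]]\big)\\
&=\frac1t\sum_{l,m}P_lg_{lm}P_m-\frac1{t^3}\Delta^2g.
\end{align*}
Since $\partial_tz_n=-i(\Delta z_n+f_n)$, this gives \eqref{eq:virial} when $z_1,z_2\in C^1_tH^3_x$.

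In general, we mollify $z_n$ and $f_n$ in $x$. This preserves the equations and places $z_n$ in $C^1_tH^3_x$. We then integrate \eqref{eq:virial} over a compact interval $I$. The mollified functions converge to $z_n$ in $C(I;H^1)\cap L^2(I;W^{1,6})$ and to $f_n$ in $L^2(I;L^{6/5})$, so every term passes to the limit.
\end{proof}

\subsection{Propagation estimate}

Let $K_t=\{x\mid\epsilon_2\le d(x/t)\le\epsilon'\}$.

\begin{proposition}\label{prop:prop}
We have
\begin{equation}\label{eq:prop}
\int_T^\infty\|Pu\|_{L^2(K_t)}^2\frac{dt}t<\infty,\qquad\text{and}\qquad \int_T^\infty\|Pe^{-it\Delta}\phi\|_{L^2(K_t)}^2\frac{dt}t\lesssim\|\phi\|_{H^1}^2\quad\text{for all }\phi\in H^1.
\end{equation}
\end{proposition}

\begin{proof}
We construct a weight by flattening $|v|^2/2$ near each $v_j$. Let $R=\max_j|v_j|+\epsilon'$. Take a smooth nondecreasing function $\gamma$ on $[0,\infty)$ that equals $r$ for $r\le R$ and is constant for large $r$. Take a smooth nonincreasing function $b$ that equals $1$ on $[0,\epsilon_1]$ and $0$ on $[\epsilon_2,\infty)$. Define the weight
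\[
g(v)=\int_0^{|v|}\gamma(r)\,dr+\sum_{j=1}^N\int_{|v-v_j|}^\infty r\,b(r)\,dr.
\]
The first term is convex, with Hessian $\Id$ on $\{|v|\le R\}$. The Hessian of the $j$th summand has eigenvalues $-b(r)-rb'(r)$, $-b(r)$, $-b(r)$, where $r=|v-v_j|$. It is therefore at least $-\Id$, equals $-\Id$ for $r\le\epsilon_1$, and vanishes for $r\ge\epsilon_2$. Since the balls $B(v_j,\epsilon_2)$ are disjoint and lie in $\{|v|\le R\}$,
\begin{equation}\label{eq:Hess}
g''\ge0\ \text{ everywhere},\qquad g''=0\ \text{ where } d\le\epsilon_1,\qquad g''=\Id\ \text{ where }\epsilon_2\le d\le\epsilon'.
\end{equation}

Apply Lemma~\ref{lem:virial} with $z_1=z_2=u$. The last two terms of \eqref{eq:virial} add up to $2\operatorname{Im}\ang{f,A_gu}$. For a.e. $t$ we have $u(t)\in H^1\cap W^{1,6}$, so that $\mc E(|u|)\in W^{1,1}$ with gradient $\operatorname{Re}(f\nabla\bar u)$. As $f\bar u$ is real, \eqref{eq:A} and an integration by parts give
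\[
\operatorname{Im}\ang{f,A_gu}=\int\Big(2\nabla g\cdot\nabla_x\mc E(|u|)+\frac{\tr g''}{t}f\bar u\Big)dx=\frac1t\int(\tr g'')\big(f\bar u-2\mc E(|u|)\big)\,dx.
\]
By \eqref{eq:Hess}, the last integrand vanishes outside $\Omega_t$. So \eqref{eq:cubic} and H\"older's inequality yield
\[
|\operatorname{Im}\ang{f,A_gu}|\lesssim\frac1t\int_{\Omega_t}|u|^4\,dx\le\frac{\|u(t)\|_6\,\mu(t)}t\lesssim\frac{\mu(t)}t.
\]
Also by \eqref{eq:Hess}, $Q_g(z,z)\ge\|Pz\|^2_{L^2(K_t)}$ for all $z\in H^1$. Therefore
\[
\frac d{dt}\ang{A_gu,u}\ge\frac1t\|Pu\|_{L^2(K_t)}^2-C\Big(\frac1{t^3}+\frac{\mu(t)}t\Big).
\]
The function $\mu(t)/t$ is integrable, by Proposition~\ref{prop:Str} and Cauchy--Schwarz, and $|\ang{A_gu,u}|\lesssim\|u\|_{H^1}^2\lesssim1$. Integrating in time proves the first claim.

The free wave $\psi=e^{-it\Delta}\phi$ satisfies $\|\psi\|_{L^2_tW^{1,6}_x}\lesssim\|\phi\|_{H^1}$ by \eqref{eq:Str}, so Lemma~\ref{lem:virial} applies to it with no source term. We get
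\[
\frac d{dt}\ang{A_g\psi,\psi}\ge\frac1t\|P\psi\|_{L^2(K_t)}^2-\frac C{t^3}\|\phi\|_2^2,
\]
and the second claim follows since $|\ang{A_g\psi,\psi}|\lesssim\|\phi\|_{H^1}^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $h\in C^\infty(\R^3;[0,1])$ equal to $0$ where $d\le\epsilon_2$ and to $1$ where $d\ge\epsilon'$. This is a weight. Set
\[
W(t)=e^{it\Delta}hu(t),\qquad Z(t)=e^{it\Delta}A_hu(t).
\]
Since $hu=u$ in $C^\circ_{\epsilon'}$ and $\|hu(t)-e^{-it\Delta}w\|_2=\|W(t)-w\|_2$, it suffices to show that $W(t)$ has a limit $w$ in $L^2$.

\emph{Step 1: $Z(t)$ converges in $H^{-1}$.} Let $\|\phi\|_{H^1}\le1$ and $\psi=e^{-it\Delta}\phi$, so that $\ang{Z,\phi}=\ang{A_hu,\psi}$. At time $t$, the Hessian $h''$ vanishes outside $K_t$, and $A_h\psi$ vanishes outside $\Omega_t$. Lemma~\ref{lem:virial} and \eqref{eq:cubic} thus give
\[
\Big|\frac d{dt}\ang{Z,\phi}\Big|\lesssim\frac1t\|Pu\|_{L^2(K_t)}\|P\psi\|_{L^2(K_t)}+\frac1{t^3}+\mu(t)\|\psi(t)\|_{W^{1,6}}.
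\]
We integrate over $[\tau,\tau']\subset[T,\infty)$ and apply Cauchy--Schwarz in time. The factors involving $\psi$ are bounded uniformly in $\phi$, by \eqref{eq:prop} and \eqref{eq:Str}. Taking the supremum over $\phi$, we find
\[
\|Z(\tau')-Z(\tau)\|_{H^{-1}}\lesssim\Big(\int_\tau^\infty\|Pu\|_{L^2(K_t)}^2\frac{dt}t\Big)^{1/2}+\frac1{\tau^2}+\|\mu\|_{L^2([\tau,\infty))}.
\]
The right side tends to zero as $\tau\to\infty$, by Propositions~\ref{prop:Str} and~\ref{prop:prop}.

\emph{Step 2: $W(t)$ converges in $L^2$.} Since $A_h=\HD(th)$, formula \eqref{eq:commute} gives $\frac d{dt}(tW)=Z-ite^{it\Delta}hf$ in $H^{-1}$. Hence
\[
W(t)=\frac TtW(T)+\frac1t\int_T^tZ(s)\,ds-i\int_T^t\frac st\,e^{is\Delta}(hf)(s)\,ds.
\]
The first term tends to zero, and the second converges in $H^{-1}$ by Step 1. By \eqref{eq:adjoint} and \eqref{eq:cubic}, the squared $L^2$ norm of the third is $\lesssim\int_T^t(s/t)^2\mu(s)^2\,ds$, which tends to zero by dominated convergence. So $W(t)$ converges in $H^{-1}$. It is also bounded in $H^1$, by \eqref{eq:class}. Consequently
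\[
\|W(t)-W(t')\|_2^2\le\|W(t)-W(t')\|_{H^1}\|W(t)-W(t')\|_{H^{-1}}\longrightarrow0\quad\text{as }t,t'\to\infty,
\]
and the theorem is proved. \qed

\begin{remark}
As in \cite{HJW}, one may take as scattering state the weak $L^2$ limit $u_+$ of $e^{it\Delta}u(t)$. This limit exists because $\frac d{dt}\ang{e^{it\Delta}u,\phi}=O(t^{-3/2})$ for Schwartz $\phi$, by \eqref{eq:L1} and the dispersive estimate. The self-adjoint operators
\[
H(t)=e^{it\Delta}h(x/t)e^{-it\Delta}=e^{-i|x|^2/4t}\,h(-2i\nabla_x)\,e^{i|x|^2/4t}
\]
converge strongly to $h(-2i\nabla_x)$. Taking weak limits in $W(t)=H(t)e^{it\Delta}u(t)$ gives $w=h(-2i\nabla_x)u_+$. Therefore
\[
\big\|h(x/t)\big(u(t)-e^{-it\Delta}u_+\big)\big\|_2=\|W(t)-H(t)u_+\|_2\longrightarrow0.
\]
\end{remark}

\section{Declarations}

\emph{AI declaration.} The proof and the text of this article were produced by an AI system (Claude).

\end{document}
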